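\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rB}{\mathcal{B}}
\newcommand{\rK}{\mathcal{K}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{{}^t\mathsf{H}}
\newcommand{\HH}{{}^t\mathsf{HH}}
\newcommand{\tM}{{}^t\mathrm{M}^*}
\newcommand{\tO}{{}^t\Omega^*}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\Delta_{\mathrm{bar}}}
\newcommand{\Dk}{\Delta_{\mathrm{Kos}}}
\newcommand{\ls}{(\!(t)\!)}
\newcommand{\lp}{[t^{\pm1}]}
\newcommand{\cl}[1]{\lfloor #1\rfloor}

\title[Products for Landau-Ginzburg orbifolds]{A short proof of the product formula for Hochschild invariants of Landau-Ginzburg orbifolds}
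\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shklyarov's description of the cup and cap products on the Hochschild cohomology and homology of a function with isolated critical points and a finite diagonal symmetry group. The proof rests on one lifting lemma and one identity for second difference derivatives. The lemma takes care of the passage to the Koszul resolution, the group action and braided commutativity. The identity supplies the Koszul diagonal and, after a substitution, the generators of the twisted sectors. The statements about homology follow by duality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Theorems of Hochschild-Kostant-Rosenberg type express the Hochschild invariants of a space through polyvector fields and differential forms. As a rule, the products are harder to identify than the underlying vector spaces. This paper concerns the products for a \emph{Landau-Ginzburg orbifold} $(X,W,G)$, where $X$ is an affine space, possibly with some hyperplanes removed, $W$ is a function with isolated critical points, and $G$ is a finite group of diagonal symmetries of $W$. They were determined by Shklyarov \cite[Thm.~3.1]{Sh}. We prove his theorem in its original generality, with the same structure constants and signs.

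Let us recall the shape of the answer. The invariants in question are those of curved algebras, in the sense of \cite{CT,PP}. With coefficients in the crossed product $\K[X]\rtimes G$, the cohomology is a sum of sectors indexed by $g\in G$. The sector of $g$ is free on one generator $\xi_g$ over $M(W^g)\lp$, where $M(W^g)$ is the Milnor algebra of $W$ on the fixed locus of $g$ and $t$ is a variable of degree 2. One has
\[
\xi_g\cup\xi_h=t^{d_{g,h}}\,\sigma_{g,h}\,\xi_{gh},
\]
where $\sigma_{g,h}$ is built from three quadratic expressions $\rH_W$, $\rH_{W,g}$, $\rH_{W,h}$ in odd variables. For example, if $W=x^n$ and $g$ multiplies $x$ by an $n$th root of unity $\zeta\neq1$, then $\sigma_{g,g^{-1}}=nx^{n-2}/(\zeta-1)$. The homology is a free module of rank one over the cohomology.

The proof in \cite{Sh} uses an explicit map from the bar resolution to the Koszul resolution (Prop.~4.1 there), an identity for $\rH_W$ (Prop.~4.4), a homotopy comparing two coproducts (Prop.~4.7), a second identity for $\rH_{W,g}$ (Lem.~4.9), a twisted form of Gerstenhaber's homotopy (Prop.~2.8), and a parallel set of formulas for homology. We know of two other approaches to the cup product. He, Li and Li \cite{HLL} use twisted braces and a perturbed homotopy retract to compute it for invertible polynomials; for these polynomials Shklyarov's formula is evaluated in \cite{BT}. Lee \cite{Le} recovers the formula by constructing and composing explicit morphisms of Koszul matrix factorizations, with \cite[Lem.~4.9]{Sh} as one of the inputs.

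Of the calculations just listed we keep only the identity for $\rH_W$. The others are replaced by three observations.
\begin{enumerate}
\item A morphism between curved resolutions is determined, up to homotopy, by its composition with the augmentation (Lemma \ref{lift}). So no formula is needed for the map between the two resolutions, or for any homotopy. Braided commutativity follows from the same lemma.
\item $\rH_{W,g}$ is a specialization of $-\rH_W$, taken at the points $x$, $gx$ and the projection of $x$ to the fixed locus. The second identity is therefore a special case of the first (Lemma \ref{special}).
\item The cap product with the volume form is invertible already on the Koszul complexes. So the homology requires no separate computation (Section \ref{final}).
\end{enumerate}

The Koszul diagonal, the identity for $\rH_W$ with its proof, the cocycles representing $\xi_g$ and the reduction to the fixed locus are all due to Shklyarov; we prove everything we need about them. Lemma \ref{lift} is a curved form of the classical comparison theorem for resolutions \cite{CE}. It has relatives for matrix factorizations in \cite[Lem.~4.2]{Dy} and \cite{CM}, and the induction on powers of $t$ behind it also occurs in the proof of \cite[Prop.~4.7]{Sh}. Our commutativity argument is a twisted version of the Eckmann-Hilton argument (cf.\ \cite{SA}). Observation (3) is a curved instance of Van den Bergh duality \cite{VdB}, in the form given by Lambre \cite[Thm.~4.2]{La}. We have not seen (2) stated elsewhere.

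\section{Hochschild invariants and curved resolutions}

Throughout, $\K$ is a field of characteristic 0 and the Koszul sign rule is in force. In this section $A$ is any unital $\K$-algebra, $A^e=A\otimes A^{\rm op}$, $W\in A$ is central, and $G$ is a finite group that acts on $A$ and fixes $W$. We write $R=A\rtimes G=\bigoplus_g Ag$, so that $ga=g(a)g$.

\subsection{Curved Hochschild calculus}

\subsubsection{Outline} We recall the definitions that enter the main theorem, in a form that applies to any resolution.

\subsubsection{Mixed complexes}
A \emph{mixed complex} is a graded vector space $C$ with anticommuting differentials $b$, $b'$ of degrees $1$, $-1$. Let $t$ have degree 2 and let $C\ls$ be the span of the homogeneous series $\sum_{i\geq i_0}c_it^i$. The \emph{periodic cohomology} $\tH(C)$ is the cohomology of $b+tb'$ on $C\ls$. The following fact is standard \cite{GJ}.

\begin{lemma}\label{mixed}
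A map of mixed complexes that is a quasi-isomorphism for $b$ induces an isomorphism on periodic cohomology.
\end{lemma}

\begin{proof}
Passing to the cone, we must show that $\tH(C)=0$ if $(C,b)$ is acyclic. The lowest coefficient of a cocycle $c=\sum_{i\geq i_0}c_it^i$ is $b$-closed, so it equals $b(e_{i_0})$ for some $e_{i_0}$. Then $c-(b+tb')(e_{i_0}t^{i_0})$ is a cocycle starting at $t^{i_0+1}$. Repeating this step gives a primitive $\sum e_it^i$ of $c$.
\end{proof}

\subsubsection{Curved complexes and resolutions}
A \emph{curved complex} is a graded $A$-bimodule $P$ with bimodule maps $\delta$, $\delta'$ of degrees $1$, $-1$ such that $D=\delta+t\delta'$ satisfies $D^2p=t(Wp-pW)$. An \emph{$(A,W)$-bimodule} is a curved complex concentrated in degree 0; examples are $Ag$ and $R$.

If $P$, $Q$ are curved complexes, so is $P\otimes_AQ$. In $\Hom_{A^e}(P,Q)$ and $R\otimes_{A^e}P$ the terms with $W$ cancel, so these are mixed complexes, with total differentials $f\mapsto Df-(-1)^{|f|}fD$ and $1\otimes D$. A \emph{morphism} $P\to Q$ is a homogeneous cocycle in $\Hom_{A^e}(P,Q)\ls$. Cohomologous morphisms are called homotopic, written $f\simeq f'$, and we put
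\[
[P,Q]:=\tH(\Hom_{A^e}(P,Q)).
\]
Morphisms can be composed and tensored over $A$, and they induce maps on $\tH(R\otimes_{A^e}-)$. By the Leibniz rule, these operations respect homotopy.

A \emph{resolution} is a curved complex $P$ of projective bimodules in degrees $\leq0$ with a quasi-isomorphism of complexes of bimodules $\eps\colon(P,\delta)\to A$. For degree reasons $\eps\delta'=0$, so $\eps$ is a morphism. The resolution is \emph{equivariant} if $G$ acts on the graded space $P$, commuting with $\delta,\delta',\eps$, so that $k(apa')=k(a)k(p)k(a')$.

The \emph{bar resolution} $\rB$ is the equivariant resolution with $A\otimes A^{\otimes n}\otimes A$ in degree $-n$, with $\eps(a_0\otimes a_1)=a_0a_1$, and with
\begin{align*}
\delta(a_0\otimes\dots\otimes a_{n+1})&=\sum_{i=0}^n(-1)^i\,a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_{n+1},\\
\delta'(a_0\otimes\dots\otimes a_{n+1})&=\sum_{i=0}^n(-1)^i\,a_0\otimes\dots\otimes a_i\otimes W\otimes a_{i+1}\otimes\dots\otimes a_{n+1}.
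\end{align*}
The Hochschild cohomology and homology of $(A,W)$ with coefficients in $R$ are
\[
\HH^*(A,W;R):=[\rB,R],\qquad \HH_*(A,W;R):=\tH(R\otimes_{A^e}\rB).
\]
Both are $(\Z\times G)$-graded $\K\lp$-modules. When $G$ is trivial we omit the coefficients from the notation.

\subsubsection{The products and the group action}
Define $\Db\colon\rB\to\rB\otimes_A\rB$ by
\[
\Db(a_0\otimes\dots\otimes a_{n+1})=\sum_{i=0}^n(a_0\otimes\dots\otimes a_i\otimes1)\otimes(1\otimes a_{i+1}\otimes\dots\otimes a_{n+1}).
\]
For cochains $\varphi,\psi$, a chain $r\otimes p$, and $\Delta=\Db$, put
\begin{equation}\label{products}
\varphi\cup\psi:=(\varphi\otimes\psi)\Delta,\qquad
(r\otimes p)\cap\varphi:=(-1)^{|p||\varphi|}\,r\otimes(\varphi\otimes1)\Delta(p).
\end{equation}
Here and below, adjacent tensor factors that lie in $R$ are multiplied. The group acts on $R$ by conjugation, and on cochains and chains by
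\begin{equation}\label{action}
k(\varphi):=k\circ\varphi\circ k^{-1},\qquad k(r\otimes p):=k(r)\otimes k(p).
\end{equation}
The map $\Db$ commutes with $\delta$, $\delta'$ and $G$, and it is coassociative with counit $\eps$. Thus $\HH^*(A,W;R)$ is a $G$-equivariant associative algebra with unit $\eps$, and $\HH_*(A,W;R)$ is a $G$-equivariant right module over it.

\begin{remark}
In \cite{Sh} a cochain $E$ is written to the right of its argument, as $\langle p,E\rangle$. The substitution $\varphi(p)=(-1)^{|E|}\langle p,E\rangle$ turns the differentials and products used there into ours.
\end{remark}

\subsection{The lifting lemma and its consequences}

\subsubsection{Comparison morphisms}

\begin{lemma}\label{lift}
Let $P$, $Q$ be resolutions and $M$ an $(A,W)$-bimodule. Then $(Q\otimes_AP,\eps\otimes\eps)$ is a resolution, and composition with $\eps\otimes1$ is a bijection $[P,Q\otimes_AM]\to[P,M]$.
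\end{lemma}

\begin{proof}
The map $\eps\colon(Q,\delta)\to A$ is a quasi-isomorphism of bounded above complexes of projective right $A$-modules, hence a homotopy equivalence of such complexes. So the maps $Q\otimes_AP\to P$ and $Q\otimes_AM\to M$ are quasi-isomorphisms for $\delta$. This proves the first claim, since a tensor product over $A$ of projective bimodules is projective. As $(P,\delta)$ is a bounded above complex of projectives, $\Hom_{A^e}(P,-)$ preserves quasi-isomorphisms. The second claim now follows from Lemma \ref{mixed}.
\end{proof}

Call a degree 0 morphism $f\colon P\to Q$ of resolutions a \emph{comparison morphism} if $\eps f\simeq\eps$. By the lemma with $M=A$, \emph{a comparison morphism exists and is unique up to homotopy}. Composites and tensor products of comparison morphisms are comparison morphisms. In particular, those from $P$ to $Q$ and from $Q$ to $P$ are inverse up to homotopy. A \emph{diagonal} on $P$ is a comparison morphism $P\to P\otimes_AP$; an example is $\Db$.

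\begin{proposition}\label{any}
Let $P$ be an equivariant resolution with a diagonal $\Delta$. There are isomorphisms of $(\Z\times G)$-graded $\K\lp$-modules
\[
\HH^*(A,W;R)\cong[P,R],\qquad \HH_*(A,W;R)\cong\tH(R\otimes_{A^e}P)
\]
that respect the products and the $G$-actions, defined on both sides by \eqref{products} and \eqref{action}.
\end{proposition}

\begin{proof}
Choose a comparison morphism $\Psi\colon\rB\to P$. It is invertible up to homotopy, so $\varphi\mapsto\varphi\Psi$ and $\Psi_*=1\otimes\Psi$ induce isomorphisms. By uniqueness,
\[
k\Psi k^{-1}\simeq\Psi\quad(k\in G),\qquad(\Psi\otimes\Psi)\Db\simeq\Delta\Psi.
\]
The first relation gives equivariance. Composing the second with $\varphi\otimes\psi$ and with $\varphi\otimes1$ gives the equalities of classes $\varphi\Psi\cup\psi\Psi=(\varphi\cup\psi)\Psi$ and $\Psi_*(c\cap\varphi\Psi)=\Psi_*(c)\cap\varphi$.
\end{proof}

\subsubsection{Braided commutativity}

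\begin{proposition}\label{braided}
The algebra $\HH^*(A,W;R)$ is braided super-commutative: for all morphisms $\varphi\colon\rB\to Ag$ and $\psi\colon\rB\to Ah$,
\[
\varphi\cup\psi\simeq(-1)^{|\varphi||\psi|}\,\psi\cup h^{-1}(\varphi).
\]
\end{proposition}

\begin{proof}
The rule $\tau(ah\otimes p)=a\,h(p)\otimes h$ defines an isomorphism of curved complexes $Ah\otimes_A\rB\to\rB\otimes_AAh$. Consider the morphisms
\[
u=(1\otimes\psi)\Db,\qquad v=\tau(\psi\otimes1)\Db
\]
from $\rB$ to $\rB\otimes_AAh$. Since $\varphi(h(p))\cdot h=h\cdot h^{-1}(\varphi)(p)$ in $R$, we have $(\varphi\otimes1)\tau=1\otimes h^{-1}(\varphi)$. Hence
\[
(\varphi\otimes1)u=\varphi\cup\psi,\qquad(\varphi\otimes1)v=(-1)^{|\varphi||\psi|}\,\psi\cup h^{-1}(\varphi).
\]
With $\eps$ in place of $\varphi$, both right-hand sides equal $\psi$. So $u\simeq v$ by Lemma \ref{lift}, and the claim follows.
\end{proof}

\subsubsection{The crossed product}
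The next statement, which is \cite[Prop.~2.7]{Sh}, is needed only for Corollary \ref{cor}.

\begin{proposition}\label{crossed}
There are isomorphisms $\HH^*(R,W)\cong\HH^*(A,W;R)^G$ and $\HH_*(R,W)\cong\HH_*(A,W;R)_G$ that respect the products.
\end{proposition}

\noindent It also follows from Proposition \ref{any}; see Appendix \ref{app}.

\section{Main results}

\subsection{Setting and notation}
In the rest of the paper the data are as follows.
\begin{itemize}
\item $A=\K[X]$ is obtained from $\K[x_1,\dots,x_N]$ by inverting finitely many (possibly none) of the polynomials $x_i-\lambda$ with $\lambda\in\K^*$. Thus $A=A_1\otimes\dots\otimes A_N$, with $A_i$ a localization of $\K[x_i]$.
\item $G$ is a finite abelian group acting on $A$ by $g(f)(x)=f(gx)$, where $gx=(g_1x_1,\dots,g_Nx_N)$ and $g_i\in\K^*$.
\item $W\in A$ is $G$-invariant and has isolated critical points, that is, $(\Omega_X^*,dW\wedge\cdot)$ has no cohomology below degree $N$.
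\end{itemize}

\subsubsection{Fixed loci}
Let $I_g=\{i\mid g_i\neq1\}$, let $I^g$ be its complement, and put
\[
d_g:=|I_g|,\qquad d_{g,h}:=\tfrac12(d_g+d_h-d_{gh}).
\]
Let $x^g$ be $x$ with the coordinates $x_i$, $i\in I_g$, replaced by 0. Write $\res^g$ for the projection $A\to\K[X^g]:=A/(x_i)_{i\in I_g}$; note that $\res^g\circ g=\res^g$. Put $W^g=\res^g(W)$ and $M(W^g)=\K[X^g]/(\partial_{x_i}W^g)_{i\in I^g}$. The class of $f\in A$ in $M(W^g)$ is denoted by $\cl{f}_g$.

\subsubsection{Difference derivatives}
We regard elements of $A^{\otimes2}$ and $A^{\otimes3}$ as functions of $(x,y)$ and $(x,y,z)$. For $f\in A$ let
\[
\nabla_i^{x\to(x,y)}f:=\frac{f(y_1,\dots,y_{i-1},x_i,\dots,x_N)-f(y_1,\dots,y_i,x_{i+1},\dots,x_N)}{x_i-y_i}\in A^{\otimes2}.
\]
The superscript shows which variables are being doubled; any others are held constant. The operator $\nabla_i^{x\to(x,x^g)}$ is $\nabla_i^{x\to(x,y)}$ followed by the substitution $y=x^g$. The numerators telescope:
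\begin{equation}\label{tel}
\sum_i(x_i-y_i)\nabla_i^{x\to(x,y)}f=f(x)-f(y).
\end{equation}
We abbreviate $W_i(x,y):=\nabla_i^{x\to(x,y)}W$ and $W_{ij}(x,y,z):=\nabla_j^{y\to(y,z)}W_i(x,y)$. Note that $W_i$ involves only $y_1,\dots,y_i$ and $x_i,\dots,x_N$. In particular, $W_{ij}=0$ for $j>i$.

\subsubsection{Odd variables}
Let $\theta_i,\eta_i$ be odd variables of degree $-1$. The derivatives $\partial_i=\partial/\partial\theta_i$ have degree 1 and generate an exterior algebra $\K[\partial]$. We write $\theta_I$, $\partial_I$ for the products over $i\in I$ in increasing order. The algebra $\K[\theta]$ acts on $\K[\partial]$, with $\theta_i$ acting as the odd derivation that sends $\partial_i$ to 1 and the other $\partial_j$ to 0. Denote this action by $p(q)$, and define
\[
\Upsilon\bigl(p_1(\theta)p_2(\eta)\otimes q_1\otimes q_2\bigr):=(-1)^{|q_1||p_2|}\,p_1(q_1)\,p_2(q_2)\qquad(q_1,q_2\in\K[\partial]).
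\]
We extend $\Upsilon$ linearly over any ring of coefficients. (In \cite{Sh}, $\theta_i$ and $\eta_i$ are written $\theta_i\otimes1$ and $1\otimes\theta_i$.)

\subsection{The main theorem}
Consider the $(\Z\times G)$-graded $\K\lp$-modules
\[
\tM:=\bigoplus_{g\in G}M(W^g)\lp\,\xi_g,\qquad\tO:=\bigoplus_{g\in G}M(W^g)\lp\,\omega_g,
\]
where $|\xi_g|=d_g$ and $|\omega_g|=d_g-N$. The group acts on $M(W^g)$ through its action on $A$, and on the generators by
\begin{equation}\label{weights}
k(\xi_g)=\prod_{i\in I_g}k_i^{-1}\cdot\xi_g,\qquad k(\omega_g)=\prod_{i\in I^g}k_i\cdot\omega_g.
\end{equation}
Put
\begin{align*}
\rH_W(x,y,z)&:=\sum_{j\leq i}W_{ij}(x,y,z)\,\theta_i\eta_j,\\
\rH_{W,g}(x;\theta)&:=\sum_{i,j\in I_g,\ j<i}\frac1{1-g_j}\,\nabla_j^{x\to(x,x^g)}\bigl(W_i(x,gx)\bigr)\,\theta_j\theta_i.
\end{align*}
If $d_{g,h}$ is a non-negative integer, let $\sigma_{g,h}\in M(W^{gh})$ be the coefficient of $\partial_{I_{gh}}$ in
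\begin{equation}\label{sigma}
\frac1{d_{g,h}!}\,\Upsilon\Bigl(\bigl\lfloor\rH_W(x,gx,x)+\rH_{W,g}(x;\theta)+\rH_{W,h}(gx;\eta)\bigr\rfloor_{gh}^{\,d_{g,h}}\otimes\partial_{I_g}\otimes\partial_{I_h}\Bigr).
\end{equation}
Otherwise let $\sigma_{g,h}=0$.

\begin{theorem}[{\cite[Thm.~3.1]{Sh}}]\label{main}
{\rm(1)} The formulas
\begin{align}
\cl{f_1}_g\,\xi_g\cup\cl{f_2}_h\,\xi_h&=t^{d_{g,h}}\cl{f_1f_2}_{gh}\,\sigma_{g,h}\,\xi_{gh},\label{cup}\\
\cl{f_1}_g\,\omega_g\cap\cl{f_2}_h\,\xi_h&=t^{d_{g,h}}\cl{f_1f_2}_{gh}\,\sigma_{g,h}\,\omega_{gh}\label{cap}
\end{align}
{\rm(}$f_1,f_2\in A${\rm)} give well-defined $\K\lp$-bilinear products. With them, $\tM$ is a $(\Z\times G)$-graded, $G$-equivariant, braided super-commutative associative algebra with unit $\xi_e$, and $\tO$ is a $(\Z\times G)$-graded, $G$-equivariant right $\tM$-module, free on the generator $\omega_e$.

\noindent{\rm(2)} There are $G$-equivariant isomorphisms of $(\Z\times G)$-graded $\K\lp$-modules
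\[
\HH^*(A,W;A\rtimes G)\cong\tM,\qquad\HH_*(A,W;A\rtimes G)\cong\tO
\]
that respect the cup and cap products.
\end{theorem}

Together with Proposition \ref{crossed} this gives

\begin{corollary}\label{cor}
$\HH^*(A\rtimes G,W)\cong(\tM)^G$ and $\HH_*(A\rtimes G,W)\cong(\tO)_G$, compatibly with the products.
\end{corollary}

\section{Proofs}

\subsection{The Koszul resolution and its diagonal}

\subsubsection{Outline}
We construct a small resolution with a diagonal, so that Proposition \ref{any} applies. We will twice use the following consequence of the Leibniz rule. Let $\delta$ be an odd derivation of a super-commutative algebra, let $v,v'$ be odd elements, and let $H$ be even and nilpotent. Then, as operators,
\begin{equation}\label{gauge}
(\delta+tv)\,e^{tH}=e^{tH}(\delta+tv')\qquad\text{if }\ \delta(H)=v'-v.
\end{equation}

\subsubsection{The resolution}
Let $\rK=A^{\otimes2}[\theta]$. Let $\delta$ be the $A^{\otimes2}$-linear odd derivation with $\delta(\theta_i)=x_i-y_i$, and let $\delta'$ be left multiplication by
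\[
w(x,y;\theta):=\sum_iW_i(x,y)\,\theta_i.
\]
By \eqref{tel}, $D^2=t\,\delta(w)=t(W(x)-W(y))$. The complex $(\rK,\delta)$ is the tensor product of the two-term resolutions $A_i^{\otimes2}\xrightarrow{x_i-y_i}A_i^{\otimes2}$ of the algebras $A_i$. So $\rK$ is a resolution, with $\eps$ setting $y=x$ and $\theta=0$. Let $g\in G$ multiply $x_i$, $y_i$ and $\theta_i$ by $g_i$. This makes $\rK$ equivariant, because the invariance of $W$ gives
\begin{equation}\label{inv}
g_i\,W_i(gx,gy)=W_i(x,y).
\end{equation}

\subsubsection{The diagonal}
We have $\rK\otimes_A\rK=A^{\otimes3}[\theta,\eta]$, with
\[
D=\delta+t\bigl(w(x,y;\theta)+w(y,z;\eta)\bigr),\qquad\delta(\theta_i)=x_i-y_i,\quad\delta(\eta_i)=y_i-z_i.
\]

\begin{lemma}\label{identity}
$\delta(\rH_W)=w(x,z;\theta+\eta)-w(x,y;\theta)-w(y,z;\eta)$.
\end{lemma}

\noindent The proof consists of two applications of \eqref{tel}; see Appendix \ref{app}.

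\medskip

Let $\Delta_0\colon\rK\to\rK\otimes_A\rK$ be the algebra map $f(x,y)p(\theta)\mapsto f(x,z)p(\theta+\eta)$. It commutes with $\delta$, so $\Delta_0D=(\delta+t\,w(x,z;\theta+\eta))\Delta_0$. By Lemma \ref{identity} and \eqref{gauge},
\[
\Dk:=e^{t\rH_W}\Delta_0
\]
commutes with $D$. It has degree 0 and satisfies $(\eps\otimes\eps)\Dk=\eps$, so it is a diagonal.

\subsection{The twisted sectors}

\subsubsection{Outline}
We show that a class in $[\rK,Ag]$ is determined by one of its coefficients. We then obtain a generator from Lemma \ref{identity}.

\subsubsection{Koszul cochains}
On $Ag$ the right action of $x$ is the left action of $gx$. A bimodule map $\rK\to Ag$ is therefore the same as an $A$-linear functional on $\rK|_{y=gx}=A[\theta]$. On this quotient $D$ becomes
\[
D_g=\delta_g+t\,w(x,gx;\theta),\qquad\delta_g=\sum_{i\in I_g}(1-g_i)x_i\partial_i.
\]
For $q\in A[\partial]$ let $\langle q\rangle$ be the functional that applies the differential operator $q$ and then sets $\theta=0$. This identifies $\Hom_{A^e}(\rK,Ag)$ with $A[\partial]$, and $k\in G$ acts by $f\partial_I\mapsto k(f)\prod_{i\in I}k_i^{-1}\,\partial_I$. Commuting $\partial_i$ or $\theta_i$ past $q$, we find
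\begin{equation}\label{adjoint}
\langle q\rangle\circ\partial_i=(-1)^{|q|}\langle\partial_iq\rangle,\qquad\langle q\rangle\circ\theta_i=-(-1)^{|q|}\langle\theta_i(q)\rangle.
\end{equation}
So the two differentials of the mixed complex $A[\partial]$ are
\[
b=-\sum_{i\in I_g}(1-g_i)x_i\,\partial_i,\qquad b'=\sum_iW_i(x,gx)\,\theta_i.
\]

\begin{proposition}\label{sector}
The map $\pi_g\colon\sum_If_I\partial_I\mapsto\cl{f_{I_g}}_g\,\xi_g$ induces a $G$-equivariant isomorphism of graded $A\lp$-modules $[\rK,Ag]\to M(W^g)\lp\,\xi_g$.
\end{proposition}

\begin{proof}
Linearity, equivariance and the degree are clear from the formula. The elements $f\partial_I$ with $I\not\supseteq I_g$ or $\res^g(f)=0$ span a mixed subcomplex of $A[\partial]$. Since $W_i(x,x)=\partial_{x_i}W$, the quotient is
\[
C=\K[X^g][\partial_i\mid i\in I^g]\cdot\partial_{I_g},\qquad b=0,\qquad b'=\sum_{i\in I^g}(\partial_{x_i}W^g)\,\theta_i.
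\]
The complex $(A[\partial],b)$ is the Koszul cochain complex of the regular sequence $((g_i-1)x_i)_{i\in I_g}$, tensored with $\K[\partial_i\mid i\in I^g]$. Hence $A[\partial]\to C$ is a quasi-isomorphism for $b$, and Lemma \ref{mixed} gives $[\rK,Ag]\cong\tH(C)=\rH^*(C,b')\lp$.

Now $(C,b')$ is the Koszul complex of $(\partial_{x_i}W^g)_{i\in I^g}$, and it remains to see that it resolves $M(W^g)\partial_{I_g}$. Recall that the Koszul complex of $n$ functions on a smooth affine variety of dimension $n$ resolves the quotient by these functions if and only if that quotient is finite-dimensional (apply \cite[Thms.~16.5, 17.4]{Ma} at each common zero). So $M(W)$ is finite-dimensional by our assumption on $W$. For $i\in I_g$ we have $g(\partial_{x_i}W)=g_i^{-1}\partial_{x_i}W$, whence $\res^g(\partial_{x_i}W)=0$. Thus $M(W^g)$ is a quotient of $M(W)$, and the same criterion applies on $X^g$.
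\end{proof}

\subsubsection{The generators}
Define an algebra map $\rho_g\colon A^{\otimes3}[\theta,\eta]\to A[\theta]$ by
\[
(x,y,z)\mapsto(x,gx,x^g),\qquad
(\theta_i,\eta_i)\mapsto
\begin{cases}\bigl(\theta_i,\ \frac{g_i}{1-g_i}\theta_i\bigr),&i\in I_g,\\(0,0),&i\in I^g.\end{cases}
\]
One has $\rho_g\delta=\delta_g\rho_g$. Indeed, for $i\in I_g$ both sides send $\theta_i$ to $(1-g_i)x_i$ and $\eta_i$ to $g_ix_i$, and for $i\in I^g$ both sides annihilate $\theta_i$ and $\eta_i$.

\begin{lemma}\label{special}
$\rH_{W,g}=-\rho_g(\rH_W)$. Consequently, $\delta_g(\rH_{W,g})=\sum_{i\in I_g}W_i(x,gx)\,\theta_i$.
\end{lemma}

\begin{proof}
Let $j<i$. The variables $x_1,\dots,x_j$ enter $W_i(x,gx)$ only through its second argument, and $gx^g=x^g$. Therefore
\[
\nabla_j^{x\to(x,x^g)}\bigl(W_i(x,gx)\bigr)=g_j\,W_{ij}(x,gx,x^g).
\]
Since $\theta_i\theta_j=-\theta_j\theta_i$ and $\theta_i^2=0$, this is the first claim. Next, \eqref{inv} with $y=x^g$ gives
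\[
\rho_g\bigl(w(x,z;\theta+\eta)-w(y,z;\eta)\bigr)=\sum_{i\in I_g}\frac{W_i(x,x^g)-g_iW_i(gx,x^g)}{1-g_i}\,\theta_i=0.
\]
Applying $\rho_g$ to Lemma \ref{identity} thus leaves $\delta_g(\rH_{W,g})=\rho_g(w(x,y;\theta))$, which is the second claim.
\end{proof}

Put $v=\sum_{i\in I^g}W_i(x,gx)\theta_i$. By the lemma and \eqref{gauge}, $e^{t\rH_{W,g}}D_g=(\delta_g+tv)e^{t\rH_{W,g}}$. By \eqref{adjoint}, $\langle\partial_{I_g}\rangle\circ\delta_g=0$ and $\langle\partial_{I_g}\rangle\circ v=0$. Hence
\[
\varphi_g:=\langle\partial_{I_g}\rangle\circ e^{t\rH_{W,g}}
\]
is a cocycle. It differs from $\partial_{I_g}$ by terms of lower order in $\partial$, so $\pi_g(f\varphi_g)=\cl{f}_g\,\xi_g$ for all $f\in A$. Note that $\varphi_e=\eps$.

\subsection{Proof of Theorem \ref{main}}\label{final}
By Proposition \ref{any} we may compute with $\rK$ and $\Dk$, and Proposition \ref{sector} identifies $[\rK,R]$ with $\tM$. This makes $\tM$ a graded $G$-equivariant associative algebra with unit $\xi_e$. It is braided super-commutative by Proposition \ref{braided}. We first show that its product is given by \eqref{cup}, which also proves that \eqref{cup} is well defined.

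\subsubsection{The cup product}
For even $E\in A[\theta,\eta]$ and $q_1,q_2\in\K[\partial]$ one has the equality of functionals on $A[\theta]$
\begin{equation}\label{upsilon}
\bigl(\langle q_1\rangle\otimes\langle q_2\rangle\bigr)\circ E\circ\Delta_0=\bigl\langle\Upsilon(E\otimes q_1\otimes q_2)\bigr\rangle.
\end{equation}
To see this, use the notation $\langle\,\cdot\,\rangle$ for the $2N$ variables $\theta,\eta$, so that $\langle q_1\rangle\otimes\langle q_2\rangle=\langle q\rangle$ with $q=q_1(\partial_\theta)q_2(\partial_\eta)$. The second formula in \eqref{adjoint}, applied to two odd variables at a time, gives $\langle q\rangle\circ E=\langle E(q)\rangle$. By the chain rule, composing with $\Delta_0$ sets $\partial_\eta=\partial_\theta$. This turns $E(q)$ into $\Upsilon(E\otimes q_1\otimes q_2)$, the sign in $\Upsilon$ coming from moving $p_2(\eta)$ past $q_1$.

In $R$ we have $ag\cdot a'h=a\,g(a')\,gh$. So in evaluating $f_1\varphi_g\otimes f_2\varphi_h$ on $\rK\otimes_A\rK$ we set $y=gx$ and $z=ghx$, and we replace $x$ by $gx$ in the coefficients of $f_2\varphi_h$. The exponentials in $\Dk$, $\varphi_g$ and $\varphi_h$ multiply, and \eqref{upsilon} gives
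\begin{equation}\label{chain}
\begin{gathered}
f_1\varphi_g\cup f_2\varphi_h=f_1\,g(f_2)\,\Upsilon\bigl(e^{tH}\otimes\partial_{I_g}\otimes\partial_{I_h}\bigr),\\
H=\rH_W(x,gx,ghx)+\rH_{W,g}(x;\theta)+\rH_{W,h}(gx;\eta).
\end{gathered}
\end{equation}
The term $t^lH^l/l!$ contributes only monomials of order $d_g+d_h-2l$ in $\partial$. So $\partial_{I_{gh}}$ can occur only for $l=d_{g,h}$. Since $ghx=x$ on $X^{gh}$, comparison with \eqref{sigma} yields
\[
\pi_{gh}(\varphi_g\cup\varphi_h)=t^{d_{g,h}}\sigma_{g,h}\,\xi_{gh}.
\]
By \eqref{chain}, $f_1\varphi_g\cup f_2\varphi_h=(f_1g(f_2)\varphi_g)\cup\varphi_h$. As $\cl{g(f_2)}_g=\cl{f_2}_g$, Proposition \ref{sector} shows that $f_1g(f_2)\varphi_g\simeq f_1f_2\varphi_g$. Hence $f_1\varphi_g\cup f_2\varphi_h\simeq f_1f_2(\varphi_g\cup\varphi_h)$, and \eqref{cup} follows.

\subsubsection{The cap product}
Let $\omega=1\otimes\theta_1\cdots\theta_N\in A\otimes_{A^e}\rK$. It is a cycle, because $\delta$ vanishes on $A\otimes_{A^e}\rK$ and $\delta'$ annihilates the top monomial. So the map
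\[
\omega\cap-\ \colon\ \Hom_{A^e}(\rK,R)\ls\longrightarrow(R\otimes_{A^e}\rK)\ls
\]
commutes with the differentials up to the sign $(-1)^N$. This map is a polynomial in $t$. Its constant term is computed from $\Delta_0(\theta_1\cdots\theta_N)=\prod_i(\theta_i+\eta_i)$ and sends $r\partial_I$ to $\pm\,r\otimes\theta_J$, where $r\in R$ and $J$ is the complement of $I$. The constant term is thus invertible, and the map has an inverse that is a power series in $t$. We obtain a bijection
\[
\omega\cap-\ \colon\ \tM\longrightarrow\HH_*(A,W;R).
\]
In other words, the homology is a free right $\tM$-module on the class of $\omega$.

Identify $\tO$ with the homology by $\cl{f}_g\,\omega_g\mapsto\omega\cap\cl{f}_g\,\xi_g$. Since $\omega$ has degree $-N$ and lies in the sector of $e$, this preserves both gradings. Since $k(\omega)=k_1\cdots k_N\,\omega$, it is equivariant for \eqref{weights}. Finally, the module axiom $(\omega\cap\alpha)\cap\beta=\omega\cap(\alpha\cup\beta)$ turns \eqref{cup} into \eqref{cap}. This proves both parts of the theorem.\qed

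\appendix

\section{Proofs of intermediate results}\label{app}

\begin{proof}[Proof of Proposition \ref{crossed}]
Make $P=\rB\otimes\K[G]$ an $R$-bimodule by
\[
ag\cdot(p\otimes h)\cdot a'k=a\,g(p)\,(gh)(a')\otimes ghk,
\]
and extend $\delta$, $\delta'$, $\eps$ to $P$ by tensoring with the identity of $\K[G]$. For an $R$-bimodule $M$, with $G$ acting on $M$ by conjugation, the inclusion $\rB=\rB\otimes e\subset P$ gives
\[
\Hom_{R^e}(P,M)=\Hom_{A^e}(\rB,M)^G,\qquad M\otimes_{R^e}P=(M\otimes_{A^e}\rB)_G.
\]
Since $|G|$ is invertible in $\K$, the first functor is exact in $M$. So $P$ consists of projective bimodules and is a resolution for $(R,W)$. We have $P\otimes_RP=(\rB\otimes_A\rB)\otimes\K[G]$, and $\Db\otimes1$ is a diagonal on $P$. For $M=R$, its products correspond under the above equalities to those defined by $\Db$. Now apply Proposition \ref{any} to $(R,W)$, the trivial group and $P$. By averaging, invariants and coinvariants commute with periodic cohomology, and the claim follows.
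\end{proof}

\begin{proof}[Proof of Lemma \ref{identity}]
First, for every $f\in A$,
\begin{equation}\label{swap}
\nabla_j^{y\to(y,z)}\nabla_i^{x\to(x,y)}f=\nabla_i^{x\to(x,y)}\nabla_j^{x\to(x,z)}f.
\end{equation}
It suffices to take $f=f_1(x_1)\cdots f_N(x_N)$ with $f_m\in A_m$. For $j>i$ both sides vanish. For $j<i$ both sides equal
\[
\prod_{m<j}f_m(z_m)\cdot f_j[y_j,z_j]\cdot\prod_{j<m<i}f_m(y_m)\cdot f_i[x_i,y_i]\cdot\prod_{m>i}f_m(x_m),
\]
where square brackets denote the usual divided differences. For $j=i$ the three middle factors are replaced on both sides by the second divided difference $f_i[x_i,y_i,z_i]$, which is symmetric in its arguments. This proves \eqref{swap}.

Now apply \eqref{tel} to $W_i(x,y)$ as a function of $y$ and, using \eqref{swap}, to $W_j(x,z)$ as a function of $x$:
\[
\sum_j(y_j-z_j)W_{ij}=W_i(x,y)-W_i(x,z),\qquad\sum_i(x_i-y_i)W_{ij}=W_j(x,z)-W_j(y,z).
\]
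Substituting these into $\delta(\rH_W)=\sum_{i,j}W_{ij}\bigl((x_i-y_i)\eta_j-(y_j-z_j)\theta_i\bigr)$ gives the lemma.
\end{proof}

\end{document}
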